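# Row-wise spectral estimation without an eigengap, and exact recovery down to the Kesten–Stigum threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a row-by-row oracle inequality for eigenvalue thresholding of a noisy matrix, with no assumption on the signal. The same argument removes the rank and condition-number factors from Lei's $\ell_{2\to\infty}$ bound for independent entries. It also settles Vu's question about plain SVD in general block models. We then treat the planted partition model with any number $K=o(\sqrt n)$ of communities. Above the Kesten–Stigum threshold, a polynomial-time spectral algorithm recovers all labels down to the information-theoretic threshold. Both thresholds are reached with their exact constants.

## 1. Results and prior work

We write $W_i$ for the $i$-th row of $W$, viewed as a column vector, and $\|W\|_{2,\infty}=\max_i\|W_i\|$. The norm $\|\cdot\|$ is the Euclidean or operator norm. Transposition never conjugates.

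### 1.1 Row-wise bounds

Let $A=M+E$ be a real symmetric $n\times n$ matrix. Here $M$ is deterministic, and the entries of $E$ on and above the diagonal are independent.

The row-wise perturbation bounds in [1–4] depend on the spectrum of $M$. Consider random graphs with maximal expected degree $d$ and an $r$-dimensional eigenspace.

- Lei [2], improving Abbe, Fan, Wang and Zhong [1], needs an eigengap of order $\bar\kappa(\sqrt d+R/\log R)$. Here $R\asymp r+\log n$, and $\bar\kappa$ is the smaller of $2r$ and the condition number. The factor $\bar\kappa$ also enters his error bound.
- The 2026 row-adaptive bound of Liu, Wang and Wang [4] needs eigenvalues of order at least $\sqrt{rd\log n}$.

Bounds free of such conditions are classical in Frobenius norm [5]. We prove one for every row.

Let $g_i$ be column $i$ of $E$ with its $i$-th entry set to zero. For $\alpha,\beta,\gamma\ge0$ put
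$$N(W)=\alpha\|W\|_F+\beta\|W\|+\gamma\|W\|_{2,\infty}.$$

**Assumption (H).** We have $\varepsilon\in(0,1)$, $\tau>0$ and $\gamma\le\varepsilon^2\tau/32$. For every $i$ and every fixed real matrix $W$,
$$\mathbb P(\|E\|>(1-\varepsilon)\tau)\le\delta,\qquad \mathbb P(\|g_i^\top W\|>N(W))\le\delta/n.\tag{1}$$

This concerns only the noise. By Section 2, it holds with $\varepsilon=1/2$ and $\delta=n^{-D}$ in the following cases. The constants depend on $D$, and the one in $\tau$ is chosen last.

| Case | $\tau$ | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|
| (a) | $C\sigma\sqrt n$ | $C\sigma$ | $C\sigma\sqrt{\log n}$ | $0$ |
| (b) | $C(\sqrt d+\sqrt{\log n})$ | $\sigma$ | $C\sqrt{\log n}$ | $0$ |
| (c) | $C(\sqrt d+\log n)$ | $C\sigma$ | $C\sigma\sqrt{\log n}$ | $C\log n$ |
| (d) | $C(\sqrt d+\log n)$ | $0$ | $C\sigma\sqrt{\log n}$ | $C(\sqrt d+\log n)$ |

In (a), the entries are centered with sub-Gaussian norm at most $\sigma$. In (b)–(d), $|E_{ij}|\le1$, and the off-diagonal entries are centered, with variances at most $\sigma^2$ that sum to at most $d$ in each row.

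**Theorem 1 (row-wise oracle inequality).** Assume (H), and let $M$ be arbitrary. Let $\hat A$ be obtained from $A$ by keeping only the eigenvalues of modulus greater than $\tau$. Define $\Psi=\min(|M|/\tau,1)$ by functional calculus. With probability at least $1-2\delta$,
$$\|(\hat A-M)_i\|\le C_\varepsilon\big(\tau\|\Psi_i\|+N(\Psi)\big)\quad\text{for all }i.$$
On the same event, with $\Pi$ the projector onto the range of $M$,
$$\max_{i,j}|\hat A_{ij}-M_{ij}|\le C_\varepsilon\big(\tau\|\Pi\|_{2,\infty}+N(\Pi)\big)^2/\tau .$$

In case (a), summing the squared row bounds recovers the classical Frobenius bound $C\sum_j\min(\lambda_j(M)^2,\sigma^2n)$, up to an additive $C\sigma^2n\log n$. If $M$ has rank $r$, the error in row $i$ is $O\big(\sigma(\sqrt n\|\Pi_i\|+\sqrt{r+\log n})\big)$, whatever the eigenvalues are. Rectangular matrices are covered by Hermitian dilation.

**Theorem 2 (row-wise Davis–Kahan).** Assume (H). Let $(U^*,\Lambda^*)$ be any block of consecutive eigenpairs of $M$, and $(U,\Lambda)$ the block of $A$ with the same indices. Let $\lambda_*$ be the smallest modulus in $\Lambda^*$. Let $\Delta$ be the smaller of $\lambda_*$ and the distance from $\Lambda^*$ to the other eigenvalues of $M$. Put $\Phi=\min(|M|/\lambda_*,1)$.

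If $\Delta\ge4\tau$, then with probability at least $1-2\delta$ there is an orthogonal $O$ such that, for all $i$,
$$\big\|\big(U-AU^*(\Lambda^*)^{-1}O\big)_i\big\|\le C_\varepsilon\frac{\tau}{\Delta}\Big(\|\Phi_i\|+\frac{N(\Phi)}{\lambda_*}\Big).$$

In case (d), the right side is at most $C(\tau/\Delta)(\|\Phi\|_{2,\infty}+\sigma\sqrt{\log n}/\lambda_*)$. Neither the rank nor the condition number appears. Since $\min(x,1)^2\le\min(x^2,x,1)$, the quantity $\|\Phi\|_{2,\infty}$ is at most each of the three quantities $\xi_1,\xi_2,\xi_3$ in [2]. Unlike [2], we do not treat Laplacians or dependent entries.

### 1.2 Plain SVD in general block models

Consider a block model with $K$ clusters, each of size at least $s$, and edge variances at most $\sigma^2$. Let $M$ be its $n\times n$ probability matrix. Let $\Delta_0$ be the least distance between rows of $M$ from different clusters.

Under mild side conditions, Vu [6] recovered the clusters by sample splitting when
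$$\Delta_0\ge C\big(\sigma\sqrt{n/s}+\sqrt{\log n}\big).\tag{2}$$
He left open the analysis of plain SVD, without splitting. Mao and Zhang [7] handled the symmetric model with a loss of $\log^6n$, and asked about the general model.

**Theorem 3.** Suppose that either (2) holds and $\tau=C'(\sigma\sqrt n+\sqrt{\log n})$, or
$$\Delta_0\ge C\big(\sigma\sqrt{n/s}+\sigma\sqrt{\log n}+(\log n)/\sqrt s\big)\quad\text{and}\quad\tau=C'(\sigma\sqrt n+\log n).$$
For suitable $C,C'$ depending only on $D$, we have $\|\hat A-M\|_{2,\infty}\le\Delta_0/10$ with probability $1-O(n^{-D})$. Hence single linkage on the rows of $\hat A$ recovers all clusters.

If one instead keeps exactly $K$ singular vectors, (2) is not sufficient to separate the clusters, for any constant $C$.

### 1.3 The sharp threshold for many communities

In the planted partition model, $n=Km$ vertices are split into $K\ge2$ communities of size $m$. Edges appear independently, with probability $p$ inside communities and $q<p$ across them. Put
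$$\lambda=m(p-q),\qquad v=(m-1)p(1-p)+(n-m)q(1-q),$$
$$\mathcal I=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big).$$

The Kesten–Stigum (KS) threshold is $\lambda^2=v$. For $K\ll\sqrt n$, it is the conjectured computational threshold even for weak recovery. Chin, Mossel, Sohn and Wein [8] give weak recovery above it and low-degree hardness below it. They also show that it can be beaten when $K\gg\sqrt n$.

The best previous results for efficient *exact* recovery that I know are these.

- The threshold $m\mathcal I=\log n$ is attained for $K=2$ [9, 10], and by semidefinite programming for $K=o(\log n)$ [11].
- For general $K$, both thresholds are attained up to unspecified constants [12].
- For $K\asymp\log n$ and $mp\asymp mq\asymp\log n$, Guo, Fang and Lu [13] attain $m\mathcal I=\log n$ provided $\lambda^2\ge(4+\varepsilon)v$. They show that the overlap of their semidefinite solution with the planted matrix vanishes below $4v$.

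**Theorem 4.** Fix $\varepsilon\in(0,1/2)$. Suppose $K=o(\sqrt n)$, $p\le1-\varepsilon$ and $\lambda^2\ge(1+\varepsilon)v$.

1. If $m\mathcal I\ge(1+\varepsilon)\log n$, the algorithm of Section 5 recovers the partition exactly with probability $1-o(1)$. It runs in polynomial time and needs only the graph and $K$.
2. If $m\mathcal I\ge C_\varepsilon\log n$, no refinement is needed. Let $P$ project onto the eigenvectors of the $K$ largest adjacency eigenvalues. With probability $1-o(1)$, for every $i$, the $m-1$ largest off-diagonal entries in row $i$ of $P$ mark the other members of $i$'s community.
3. If $m\mathcal I\le(1-\varepsilon)\log n$, no estimator recovers a uniformly random balanced partition with probability tending to one.

For $p=a\rho$ and $q=b\rho$ with $\rho\to0$, the condition is
$$n\rho\ge(1+\varepsilon)\max\Big\{\frac{K(a+(K-1)b)}{(a-b)^2},\ \frac{K\log n}{(\sqrt a-\sqrt b)^2}\Big\}.$$
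Lei's condition for adjacency spectral clustering is $n\rho\gtrsim K^4+K^3\log n$. Part 3 is the expected converse, included for completeness. We prove no hardness below KS.

The proofs borrow the Neumann expansion of [14], the leave-one-out idea of [1], the resolvent description of outliers [15], and the leave-one-out vote of [16].

## 2. Concentration inputs

Case (a) follows from the standard sub-Gaussian norm bound and the Hanson–Wright inequality [17].

Now let the entries be centered with $|E_{ij}|\le B$. Let their variances satisfy $\sigma_{ij}^2\le\sigma^2$ and $\sum_j\sigma_{ij}^2\le d$. By [18, Remark 4.12], for $0<\vartheta\le1$,
$$\mathbb P\big(\|E\|\ge2(1+\vartheta)\sqrt d+x\big)\le n\exp\big(-\vartheta x^2/(CB^2)\big).\tag{3}$$

Let $S=\|g_i^\top W\|$ and $\bar S^2=\mathbb ES^2=\sum_{j\ne i}\sigma_{ij}^2\|W_j\|^2$. For $t,\kappa\ge1$, each of the following holds with probability at least $1-Ce^{-t}$:
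$$|S-\bar S|\le CB\sqrt t\,\|W\|,\tag{4}$$
$$S\le Ce^{3\kappa}\big(\bar S+\sigma\sqrt t\,\|W\|\big)+CBt\kappa^{-1}\|W\|_{2,\infty}.\tag{5}$$

Inequality (4) is Talagrand's concentration inequality for convex Lipschitz functions [19, Ch. 4].

For (5), put $b=B\|W\|_{2,\infty}$ and $V=\sigma^2\|W\|^2+b\bar S$. Talagrand's inequality for empirical processes [19, Ch. 7] gives
$$\mathbb P(S\ge\bar S+x)\le C\exp\Big(-\frac{x}{Cb}\log\Big(1+\frac{bx}V\Big)\Big).$$
Since $\log(1+y)\ge\min(\kappa,ye^{-\kappa})$, this is at most $Ce^{-t}$ for $x=C(bt/\kappa+e^\kappa\sqrt{Vt})$. Finally, $e^\kappa\sqrt{bt\bar S}\le bt/\kappa+\kappa e^{2\kappa}\bar S$, which gives (5).

Cases (b)–(d) follow with $t\asymp\log n$ and $\kappa=1$, because $\bar S\le\min(\sigma\|W\|_F,\sqrt d\|W\|_{2,\infty})$. The diagonal adds at most $1$ to $\|E\|$.

## 3. Proofs of Theorems 1–3

Let $R=R(z)=(zI-E)^{-1}$. Let $E^{(J)}$ be the minor with the indices in $J$ deleted, and $R^{(J)}$ its resolvent, padded with zeros. The Schur complement formula gives
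$$e_i^\top R=R_{ii}\big(e_i^\top+g_i^\top R^{(i)}\big),\qquad R-R^{(i)}=\big(e_i+R^{(i)}g_i\big)e_i^\top R.\tag{6}$$

The key lemma controls all powers of $E$ with a single use of concentration per row.

**Lemma 5.** Assume the second inequality of (1), and let $\gamma\le\varepsilon^2\varrho/4$. Fix $W$. Outside an event of probability $\delta$, if $\|E\|\le(1-\varepsilon)\varrho$, then
$$\|e_i^\top E^kW\|\le4\varepsilon^{-4}\varrho^k\big(\|W_i\|+N(W)/\varrho\big)\quad\text{for all }i\text{ and all }k\ge0.$$

*Proof.* Rescale so that $\varrho=1$. Write $\langle\cdot\rangle$ for the average over $|z|=1$. On this circle $\|R\|,\|R^{(i)}\|\le1/\varepsilon$. By Parseval's identity,
$$x_i^2:=\langle\|e_i^\top RW\|^2\rangle=\sum_{k\ge0}\|e_i^\top E^kW\|^2 .$$
Put $x=\max_ix_i$.

Let $F$ be the square root of the real positive semidefinite matrix $\langle R^{(i)}WW^\top\overline{R^{(i)}}\rangle$. Set $F=0$ if $\|E^{(i)}\|>1-\varepsilon$. Then $F$ is independent of $g_i$. So, outside an event of probability $\delta$, for every $i$,
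$$\langle\|g_i^\top R^{(i)}W\|^2\rangle^{1/2}=\|g_i^\top F\|\le N(F).$$

We have $\|F\|_F\le\|W\|_F/\varepsilon$ and $\|F\|\le\|W\|/\varepsilon$. Since $\|R^{(i)}g_i\|\le1/\varepsilon$, the second identity in (6) gives $\|F_j\|\le x_j+x_i/\varepsilon\le2x/\varepsilon$.

Put $b=\alpha\|W\|_F+\beta\|W\|$. The first identity in (6) now yields
$$x_i\le\varepsilon^{-1}\|W_i\|+\varepsilon^{-2}(b+2\gamma x).$$
Maximizing over $i$ gives $x\le2\varepsilon^{-2}(\|W\|_{2,\infty}+b)$. Substituting this back proves the claim. ∎

Under (H), the lemma applies with $\varepsilon/2$ in place of $\varepsilon$ and $\varrho=(1-\varepsilon/2)\tau$.

If $AU=U\Lambda$ and $\|E\|\|\Lambda^{-1}\|<1$, iterating $U=MU\Lambda^{-1}+EU\Lambda^{-1}$ gives
$$U=\sum_{k\ge0}E^k\,(MU\Lambda^{-1})\,\Lambda^{-k},\qquad MU\Lambda^{-1}=U-EU\Lambda^{-1}.\tag{7}$$

**Proof of Theorem 1.** Let $(U,\Lambda)$ be the retained eigenpairs and $P=UU^\top$. Write $M=\Psi\tilde M$, where $\tilde M=\operatorname{sign}(M)\max(|M|,\tau)$. Then $\|\tilde M-M\|\le\tau$.

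By (7), $MU\Lambda^{-1}=\Psi Y$, where $Y=\tilde MU\Lambda^{-1}$ has norm at most $3$. Apply Lemma 5 to the deterministic matrix $\Psi$, and put $\omega_i=\tau\|\Psi_i\|+N(\Psi)$. Summing the geometric series in (7) gives
$$\tau\|e_i^\top P\|+\|e_i^\top EP\|\le C_\varepsilon\omega_i.\tag{8}$$

Now $\hat A-M=EP-\Psi\tilde M(I-P)$, and
$$\|\tilde M(I-P)\|\le\tau+\|A(I-P)\|+\|E\|\le3\tau .$$
This proves the row bound.

For the entrywise bound, $\Psi^2\preceq\Pi$ gives $\omega_i\le\omega:=\tau\|\Pi\|_{2,\infty}+N(\Pi)$. Since $M(I-\Pi)=0$,
$$\hat A-M=(\hat A-M)\Pi+P(PE)-PE\Pi .$$
By (8), the row bound and Cauchy–Schwarz, every entry of each term is at most $C_\varepsilon\omega^2/\tau$. ∎

**Proof of Theorem 2.** Weyl's inequality gives $\|\Lambda^{-1}\|\le2/\lambda_*$. The Davis–Kahan theorem gives an orthogonal $O$ with $\|U-U^*O\|\le C\tau/\Delta$.

Write $M=\Phi\tilde M$ as above, with $\lambda_*$ in place of $\tau$. Then $\tilde M-M$ has norm at most $\lambda_*$ and annihilates $U^*$. Hence
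$$Y:=\tilde MU\Lambda^{-1}=U-EU\Lambda^{-1}+(\tilde M-M)(U-U^*O)\Lambda^{-1}$$
satisfies $\|Y-U^*O\|\le C\tau/\Delta$.

For $H=U^{*\top}U$, we have $\|H-O\|\le C\tau/\Delta$ and
$$(\Lambda^*)^{-1}H-H\Lambda^{-1}=(\Lambda^*)^{-1}U^{*\top}EU\Lambda^{-1}.$$
Therefore $\|Y\Lambda^{-1}-U^*(\Lambda^*)^{-1}O\|\le C\tau/(\Delta\lambda_*)$.

Since $\Phi U^*=U^*$, (7) gives
$$U-AU^*(\Lambda^*)^{-1}O=\Phi(Y-U^*O)+E\Phi\big(Y\Lambda^{-1}-U^*(\Lambda^*)^{-1}O\big)+\sum_{k\ge2}E^k\Phi Y\Lambda^{-k}.$$
For $k\ge1$, Lemma 5 gives
$$\|e_i^\top E^k\Phi\|\le C_\varepsilon\tau^{k-1}\lambda_*\big(\|\Phi_i\|+N(\Phi)/\lambda_*\big).$$
As $2\tau/\lambda_*\le1/2$, each of the three terms obeys the stated bound. ∎

**Proof of Theorem 3.** The matrix $\Psi^2$ is dominated by the projector onto the span of the cluster indicators. Thus $\|\Psi\|_{2,\infty}\le s^{-1/2}$, $\|\Psi\|_F\le\sqrt{n/s}$ and $\|\Psi\|\le1$. Apply Theorem 1 in case (b) or (c), with $d=\sigma^2n$.

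For the last assertion, let $L=\lfloor n^{0.1}\rfloor$ and $s=\lfloor n^{0.15}\rfloor$. Take the following clusters:

- $Y_1,\dots,Y_L$, each of size $\lfloor n/(4L)\rfloor$;
- for each $a<b$, a cluster of size $\lfloor n/(2L^2)\rfloor$, joined completely to $Y_a\cup Y_b$;
- a cluster $X_1$ of size $s$ and a cluster $X_2$ of all remaining vertices, joined to each other with probability $1/2$.

There are no other edges. Then $\Delta_0\asymp\sqrt{n/L}$, so (2) holds for any fixed $C$ and large $n$.

However, $\operatorname{rank}A\le2L+2s<K\asymp L^2$. Keeping $K$ singular vectors therefore leaves $A$ unchanged. With probability $1-o(1)$, two rows in $X_1$ are at distance of order $\sqrt n$. Some rows from different clusters are at distance $O(\sqrt{n/L})$.

One can also make $M$ have rank $K$, by adding generic numbers below $n^{-3}$ to the within-cluster probabilities. With probability $1-o(1)$ this adds no edge. ∎

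## 4. The spectral projector above the KS threshold

Assume the hypotheses of Theorem 4(1). Constants may depend on $\varepsilon$. Put
$$w=v/\lambda^2\le1/(1+\varepsilon),\qquad h=\lambda^2/(mp).$$
Since $p\le1-\varepsilon$, we have $\mathcal I\asymp(p-q)^2/p$. Hence $h\asymp m\mathcal I$ and $\lambda\ge h\ge c\log n$. Also $K/m\to0$.

Let $\mathcal C_1,\dots,\mathcal C_K$ be the communities, and write $i\sim j$ if $i,j$ share one. Let $P^{(u)}$ be the top-$K$ projector of the graph with vertex $u$ deleted.

Near KS, the noise in a row of $P$ has the same order of Euclidean norm as the signal. We show that this noise is spread thinly over the entries.

**Proposition 6.** Fix $\zeta>0$. Call an ordered pair $i\ne j$ *bad* if
$$|mP_{ij}-(1-w)\mathbf 1_{i\sim j}|>\zeta.$$
There are $c,C>0$, depending on $\varepsilon$ and $\zeta$, such that with probability $1-o(1)$:

- (i) for every $a$, at most $C(n+m^2e^{-ch})$ pairs in $\mathcal C_a\times[n]$ are bad;
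- (ii) if $h\ge C\log n$, no pair is bad;
- (iii) $\max_u\max_{i,j\ne u}m|P^{(u)}_{ij}-P_{ij}|=o(1)$.

Replace $A$ by $(A+pI)/\lambda$, which changes none of these projectors. Let $Z$ be the $n\times K$ membership matrix. Now $A=M+E$ with
$$M=Z\Theta Z^\top/m,\qquad\Theta=I+\tfrac q{p-q}\mathbf 1\mathbf 1^\top.$$
The matrix $E$ is centered with zero diagonal, and
$$|E_{ij}|\le1/\lambda,\qquad\sigma_{ij}^2\le1/(mh),\qquad\textstyle\sum_j\sigma_{ij}^2=w.$$

Let $\rho_j=2\sqrt w+j(1-\sqrt w)^2/4$. Then $2\sqrt w<\rho_1<\rho_2<\rho_3<1+w$, with gaps bounded below. Let $\Gamma$ be the circle $|z|=\rho_3$.

Define $c_0=1$, $c_1=0$ and $c_k=w\sum_{l=0}^{k-2}c_lc_{k-2-l}$. These are the moments of the semicircle law of variance $w$. Its transform $\mu(z)=\sum_kc_kz^{-k-1}$ satisfies $z=1/\mu+w\mu$. In particular, $c\le|\mu|\le C$ on $\Gamma$.

### Step 1: The noise resolvent

Put $X=X(z)=R(z)Z$. We claim that on an event $\mathcal G$ of probability $1-o(1)$, we have $\|E\|\le\rho_1$ and, uniformly on $\Gamma$,
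$$\|X\|_{2,\infty}+\|\partial_zX\|_{2,\infty}\le C,\qquad\|X\|\le C\sqrt m,\tag{9}$$
$$\max_{i,j}|R_{ij}-\mu\delta_{ij}|=o(1),\qquad\|Z^\top X/m-\mu I\|=o(1).\tag{10}$$

*Proof of (9).* Fix $D$. By (3), $\|E\|\le\rho_1$ with probability $1-O(n^{-D})$.

Separating the terms inside and outside the community of $i$ gives
$$\bar S\le(\sqrt q/\lambda)\|W\|_F+h^{-1/2}\|W\|_{2,\infty}.$$
So (5), with $t=(D+2)\log n$, gives the second inequality of (1) with $\delta=n^{-D}$ and
$$\alpha=Ce^{3\kappa}\frac{\sqrt q}\lambda,\qquad\beta=Ce^{3\kappa}\sqrt{\frac t{mh}},\qquad\gamma=\frac{Ce^{3\kappa}}{\sqrt h}+\frac{Ct}{\kappa\lambda}.$$
For a large constant $\kappa$ and large $n$, this $\gamma$ is small enough for Lemma 5 with $\varrho=\rho_2$ and $1-\rho_1/\rho_2$ in place of $\varepsilon$.

We have $\|Z\|_F=\sqrt n$, $\|Z\|=\sqrt m$ and $nq\le Cv\le C\lambda^2$. Hence $N(Z)\le C_D$. Thus, with probability $1-O(n^{-D})$,
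$$\|E^kZ\|_{2,\infty}\le C_D\rho_2^k\quad\text{for all }k.\tag{11}$$
Together with $\|R\|\le C$, this gives (9).

The series $R=\sum_kE^kz^{-k-1}$ converges geometrically on $\Gamma$. It therefore suffices to prove (10) for each fixed coefficient.

*Entries.* Condition on $E^{(i)}$ with $\|E^{(i)}\|\le\rho_1$, and fix $l$. With probability $1-O(n^{-D})$, for all $j\ne i$,
$$g_i^\top(E^{(i)})^le_j=o(1),\qquad g_i^\top(E^{(i)})^lg_i=\sum_{j\ne i}\sigma_{ij}^2\big((E^{(i)})^l\big)_{jj}+o(1).$$
The first estimate is Hoeffding's inequality. The second is (4), applied to the square roots of the positive and negative parts of $(E^{(i)})^l$. Both errors are $O(\sqrt{\log n}/\lambda)$.

Comparing coefficients in (6) shows that $(E^k)_{ij}=o(1)$ and $((E^{(i)})^k)_{jj}=(E^k)_{jj}+o(1)$ for $j\ne i$. The Schur identity $zR_{ii}=1+R_{ii}\,g_i^\top R^{(i)}g_i$ then gives, for $k\ge2$,
$$(E^k)_{ii}=\sum_{l=0}^{k-2}(E^{k-2-l})_{ii}\sum_j\sigma_{ij}^2(E^l)_{jj}+o(1).$$
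By induction, $(E^k)_{ii}=c_k+o(1)$ uniformly in $i$.

*The matrix $F=Z^\top E^kZ/m$.* Since $D$ is arbitrary and $\|E\|\le n$ always, we have $\mathbb E(E^k)_{ii}=c_k+o(1)$.

For $j\ne i$, expand $\mathbb E(E^k)_{ij}$ over walks. A contributing walk uses each of its edges at least twice. As it is not closed, it uses some edge at least three times. Its contribution is thus at most $\lambda^{-1}\prod_e\sigma_e^2$, the product being over its distinct edges.

There are $O_k(1)$ patterns of repeated vertices. For each, sum over the vertex labels along a spanning tree rooted at $i$. This gives $\sum_{j\ne i}|\mathbb E(E^k)_{ij}|\le C_k/\lambda$. Hence
$$\|\mathbb EF-c_kI\|\le\|\mathbb EE^k-c_kI\|=o(1).$$

Now resample one edge $e$, obtaining $E'$ and $F'$. Use (11) and the identity
$$E^k-E'^k=\sum_lE^l(E-E')E'^{k-1-l}.$$
They give $\|F-F'\|_F\le C_{k,D}|E_e-E'_e|/m$ outside an event of probability $O(n^{-D})$. Taking $D$ large in terms of $k$, the Efron–Stein inequality yields
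$$\mathbb E\|F-\mathbb EF\|_F^2\le C_kn/m^2+o(1)=o(1).$$
This completes the proof of (10).

*Deleting vertices.* For a set $J$ of bounded size, put $X^{(J)}=R^{(J)}Z$, and put $\xi_i=\sum_{x\notin J}E_{ix}X^{(J)}_x$ for $i\in J$. The block Schur formulas give
$$X-X^{(J)}=R_{\cdot J}(R_{JJ})^{-1}X_{J\cdot},\qquad X_{J\cdot}=R_{JJ}\big(Z_{J\cdot}+E_{J\cdot}X^{(J)}\big).$$
So on $\mathcal G$, uniformly over $z\in\Gamma$ and such $J$,
$$\|X-X^{(J)}\|=O(1),\qquad\max_{i\notin J}\|X_i-X_i^{(J)}\|=o(1),\qquad\max_{i\in J}\|X_i-\mu(Z_i+\xi_i)\|=o(1).\tag{12}$$

### Step 2: A formula for the projector

For $\theta\ge1$,
$$\theta+w/\theta-z=(\mu-1/\theta)(\theta/\mu-w).$$
On $\Gamma$, the left side has modulus at least $c\theta$, and the last factor has modulus at most $C\theta$. Hence $|\mu-1/\theta|\ge c$ uniformly in $\theta\ge1$. So $T=(\Theta^{-1}-\mu I)^{-1}$ has bounded norm. By (10),
$$\tilde T:=(\Theta^{-1}-Z^\top X/m)^{-1}=T+o(1).$$
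Woodbury's identity gives $(zI-A)^{-1}=R+X\tilde TX^\top/m$.

The same argument applies to $t\Theta$ for every $t\ge1$, so $E+tM$ never has an eigenvalue on $\Gamma$. For large $t$, exactly its $K$ largest eigenvalues lie outside $\Gamma$. By continuity this also holds at $t=1$. Therefore, on $\mathcal G$,
$$mP_{ij}=-\frac1{2\pi\mathrm i}\oint_\Gamma X_i^\top\tilde TX_j\,dz .$$

By (12), the argument also applies after deleting a vertex $u$. It changes $\tilde T$ and the remaining rows of $X$ by $o(1)$. This proves (iii).

The function $\mu^2/(1/\theta-\mu)$ is $O(z^{-2})$ at infinity. Its only pole outside $\Gamma$ is at $\theta+w/\theta$, with residue $1-w/\theta^2$. The matrix $\Theta$ acts as the identity on $\mathbf 1^\perp$, and $w/K\le1/h=o(1)$. It follows that
$$mP_{ij}=(1-w)\mathbf 1_{i\sim j}-\frac1{2\pi\mathrm i}\oint_\Gamma Q_{ij}\,dz+o(1),$$
where
$$Q_{ij}=X_i^\top TX_j-\mu^2Z_i^\top TZ_j .$$

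By (9), $Q_{ij}$ is $C$-Lipschitz on $\Gamma$. So a bad pair satisfies $|Q_{ij}(z)|>\zeta/4$ at some point $z$ of a fixed net of bounded size. It suffices to count such pairs for one fixed $z$. Call them *$z$-bad*.

### Step 3: Counting bad pairs

*A tail bound proportional to the variance.* Let $S$ be a sum of independent centered terms bounded by $C/h$, with $V=\mathbb E|S|^2\le C/h$. For fixed $x>0$ and large $h$,
$$\mathbb P(|S|>x)\le Ve^{-ch}.\tag{13}$$

To see this for real $S$, take $\theta=c_1h$ with $c_1$ small. Then $\mathbb Ee^{\pm\theta S}\le e^{\theta^2V}$ and $\theta^2V\le\theta x/2$. Markov's inequality for $\cosh(\theta S)-1$ gives
$$\mathbb P(|S|>x)\le\frac{\theta^2Ve^{\theta^2V}}{\cosh(\theta x)-1}\le Ve^{-ch}.$$
For complex $S$, treat the real and imaginary parts separately.

*The variances are summable over communities.* Let $S_a$ be the nonnegative diagonal matrix whose squared entries are $p(1-p)/\lambda^2$ on $\mathcal C_a$ and $q(1-q)/\lambda^2$ elsewhere. For large $n$,
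$$\operatorname{tr}S_a^2\le1,\qquad\textstyle\sum_bS_b^2\preceq I/m.$$
For an $n\times K$ matrix $Y$, define
$$V_{ab}(Y)=\|S_aYTe_b\|^2+\|S_bYTe_a\|^2+\|S_aYTY^\top S_b\|_F^2 .$$

On $\mathcal G$ we have $\|S_aX\|_F\le C$. Consequently,
$$\sum_bV_{ab}(X)\le\|S_aXT\|_F^2+\frac{\|XTe_a\|^2+\|S_aXTX^\top\|_F^2}m\le C.\tag{14}$$
If $|J|=2\ell$, then (12) gives $\|S_a(X-X^{(J)})\|\le C_\ell/\sqrt m$ and $\|S_aX^{(J)}\|_F\le C$. Thus
$$V_{ab}(X^{(J)})\le2V_{ab}(X)+C_\ell/m.\tag{15}$$

*Disjoint pairs.* Fix $y\ge1/m$ and $\ell$ vertex-disjoint pairs in $\mathcal C_a\times\mathcal C_b$. Let $J$ be their vertex set, and put $Y=X^{(J)}$.

On $\mathcal G\cap\{V_{ab}(X)\le y\}$, the following event holds. It is determined by $E^{(J)}$:
$$\|E^{(J)}\|\le\rho_1,\qquad\|Y\|_{2,\infty}\le C,\qquad\|Y\|\le C\sqrt m,\qquad V_{ab}(Y)\le C_\ell y.\tag{16}$$
By (12), if one of the chosen pairs $(i,j)$ is $z$-bad, then also
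$$\|\xi_j\|\le C\quad\text{and}\quad\max\big\{|\xi_i^\top T(Z_j+\xi_j)|,\ |\xi_j^\top TZ_i|\big\}>c\zeta.\tag{17}$$
For large $n$, the constants $C,c$ here do not depend on $\ell$.

Condition on a minor $E^{(J)}$ satisfying (16). The vectors $\xi_i$, $i\in J$, are then independent and centered. For any fixed vector $f$ of bounded norm, the sum $\xi_i^\top f=\sum_xE_{ix}(Yf)_x$ meets the hypotheses of (13).

Apply (13) to both expressions in (17), conditioning on $\xi_j$ for the first. Their second moments add up to $V_{ab}(Y)$. So (17) has conditional probability at most $e^{-ch}V_{ab}(Y)$. By independence across the pairs,
$$\mathbb P\big(\mathcal G,\ V_{ab}(X)\le y,\ \text{all }\ell\text{ pairs are }z\text{-bad}\big)\le(C_\ell\,ye^{-ch})^\ell,\tag{18}$$
with $c$ independent of $\ell$. Taking $\ell=1$, $y=C$ and a union bound over pairs proves (ii).

*Conclusion.* Let $N_{ab}$ be the number of $z$-bad pairs in $\mathcal C_a\times\mathcal C_b$. Each pair meets at most $4m$ pairs. So if $N_{ab}\ge8\ell m$, there are at least $(N_{ab}/2)^\ell$ ordered $\ell$-tuples of disjoint $z$-bad pairs. Markov's inequality and (18) give
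$$\mathbb P\big(\mathcal G,\ V_{ab}(X)\le y,\ N_{ab}\ge8\ell m+ym^2e^{-ch/2}\big)\le(2C_\ell e^{-ch/2})^\ell .$$
Since $h\gtrsim\log n$, this is at most $n^{-2}$ for a large constant $\ell$.

Take a union bound over $a,b$ and the $O(\log n)$ values $y=2^t/m\le C$. With probability $1-o(1)$, for all $a,b$,
$$N_{ab}\le8\ell m+\big(2V_{ab}(X)+1/m\big)m^2e^{-ch/2}.$$
Summing over $b$ and using (14) proves (i). ∎

## 5. Proof of Theorem 4

We have $1-w\ge\varepsilon/2$, and we take $\zeta=\varepsilon/8$. Part 2 follows at once from Proposition 6(ii).

### The algorithm

Put $\eta=(K/m+1/\log n)^{1/3}$, which tends to zero. For each vertex $u$, do the following.

1. Compute $P^{(u)}$. For each $i\ne u$, let $S_i$ be the set of indices of the $m$ largest entries in row $i$.
2. Call $j\in S_i$ a *witness* for $S_i$ if $|S_i\triangle S_j|\le\eta m$. Keep the sets that have at least $(1-\eta)m$ witnesses.
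3. Among these, choose a maximal family $\mathcal L_u$ whose pairwise symmetric differences exceed $2\eta m$.
4. Let $S(u)$ be a member of $\mathcal L_u$ containing the most neighbors of $u$.

Put $u$ and $u'$ in the same community when $|S(u)\cap S(u')|>m/2$. Break all ties by a fixed rule, so that $\mathcal L_u$ is independent of the edges at $u$.

### The lists are accurate

Work on the event of Proposition 6. Call $i$ *regular* if its row has at most $\eta m/10$ bad pairs. By (i), the rows of each community contain $O(\eta^3m^2)$ bad pairs. So each community has $O(\eta^2m)$ irregular vertices.

By (iii), among entries of $P^{(u)}$ at pairs that are not bad, every within-community entry exceeds every cross-community entry. Hence a regular $i\in\mathcal C_a\setminus\{u\}$ satisfies
$$|S_i\triangle\mathcal C_a|\le2(\eta m/10+2)\le\eta m/4.$$

For every $u$, this has three consequences.

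- **(L1)** $|\mathcal L_u|\le2K$. Indeed, distinct members have disjoint sets of witnesses.
- **(L2)** Every community $\mathcal C$ has a member $S\in\mathcal L_u$ with $|S\triangle\mathcal C|\le3\eta m$. Indeed, for regular $i\in\mathcal C$, all regular vertices in $S_i\cap\mathcal C$ are witnesses for $S_i$. So $S_i$ is kept, and maximality applies.
- **(L3)** For every $S\in\mathcal L_u$ and every community $\mathcal C$, either $|S\cap\mathcal C|\le2\eta m$ or $|S\triangle\mathcal C|\le2\eta m$. Indeed, if the first fails, then $S\cap\mathcal C$ contains a regular witness.

### The votes are correct

Fix $u$ in a community $\mathcal C$. Condition on the graph without $u$, and suppose that (L1)–(L3) hold. Let $S$ be given by (L2), and write $e(S)$ for the number of neighbors of $u$ in $S$.

It suffices to show that, with probability $1-o(1/n)$,
$$e(S)>e(S')\quad\text{for all }S'\in\mathcal L_u\text{ with }|S'\cap\mathcal C|\le2\eta m.\tag{19}$$
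A union bound and (L3) then show that every $S(u)$ differs from the community of $u$ in at most $2\eta m$ vertices. This makes the output exact.

By passing to subsequences, we may assume that $q/p$ converges.

*Case 1: $\lim q/p>0$.* Here $\lambda^2\ge v\ge cnp$, so $K\le Ch$. Put
$$t=\tfrac12\log\frac{p(1-q)}{q(1-p)}=O\Big(\frac{p-q}p\Big).$$
For independent $B\sim\mathrm{Ber}(p)$ and $B'\sim\mathrm{Ber}(q)$, we have $\mathbb Ee^{t(B'-B)}=e^{-\mathcal I}$. If the two parameters are chosen arbitrarily from $\{p,q\}$, this expectation is at most
$$\exp\big((p-q)t+Cpt^2\big)\le e^{C\mathcal I}.$$

Match the vertices of $S\setminus S'$ with those of $S'\setminus S$. There are at least $(1-5\eta)m$ matched pairs, and all but $5\eta m$ of them have parameters $(p,q)$. By Chernoff's bound and (L1), (19) fails with probability at most
$$2Ke^{-(1-O(\eta))m\mathcal I}=e^{-(1-o(1))m\mathcal I}=o(1/n).$$

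*Case 2: $q/p\to0$.* Here $\mathcal I=(1+o(1))\log\frac1{1-p}$. Choose a large constant $t$, and then a small constant $x>0$. Then
$$\mathbb P(e(S)\le xmp)\le e^{txmp}(1-p+pe^{-t})^{(1-3\eta)m}\le e^{-(1-\varepsilon/4)m\mathcal I}=o(1/n).$$
Each $e(S')$ in (19) has mean at most $mq+2\eta mp=o(mp)$. Since $mp\ge c\log n$, Chernoff's bound gives
$$\mathbb P(e(S')\ge xmp)\le o(1)^{xmp}=n^{-\omega(1)}.$$
A union bound over $S'$ proves (19), and hence part 1.

### The converse

Now suppose $m\mathcal I\le(1-\varepsilon)\log n$. We use the same two cases.

*Case 1.* Here $K\le Ch=O(\log n)$. Reveal all but two communities. By Mossel, Neeman and Sly [10], the remaining two can be recovered with probability tending to one only if
$$\pi:=\mathbb P\big(\mathrm{Bin}(m,q)\ge\mathrm{Bin}(m,p)\big)=o(1/m),$$
where the two binomials are independent.

Tilt the law of $B'-B$ by $e^{t(B'-B)}$, with $t$ as in Case 1 above. The tilted law is symmetric and has variance $O(p)$. So a sum of $m$ tilted copies lies in $[0,C\sqrt{mp}]$ with probability at least $1/4$. Undoing the tilt gives
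$$\pi\ge\tfrac14e^{-m\mathcal I-Ct\sqrt{mp}}\ge n^{-1+\varepsilon-o(1)}\gg1/m .$$

*Case 2.* Here $p=o(1)$. A vertex has no neighbor in its own community with probability $(1-p)^{m-1}\ge n^{-1+\varepsilon/2}$. For two vertices, the joint probability is at most $(1-p)^{-1}$ times the product of the individual probabilities.

Split the communities into two groups, each with at least $n/3$ vertices. By Chebyshev's inequality, with probability $1-o(1)$ each group contains such a vertex. Swapping these two vertices gives a different balanced partition with at least as many internal edges, and so with at least the same likelihood. The maximum a posteriori estimator therefore succeeds with probability at most $1/2+o(1)$. ∎
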